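\documentclass[pra,aps,amssymb,amsfonts]{revtex4}
\usepackage{times}
\usepackage{amsmath}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\qed}{\hfill$\square$\par\vskip18pt}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\id}{\openone}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Exact tensorisation of hypercontractivity for generalised depolarising channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I bound the Schatten $q$-norm of a positive matrix on $\cH_1\otimes\cH_2$ from below, for $1<q<2$, by the norms of its
blocks, weighted by an arbitrary faithful state $\sigma$ on $\cH_1$. The constant is optimal.
It follows that a tensor product of generalised depolarising channels
$F\mapsto\lambda F+(1-\lambda)\trace[\sigma F]\id$, of any dimensions and with any invariant states, is a contraction
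from $L_q$ to $L_2$ exactly when each factor is.
The logarithmic Sobolev constant of the $n$-fold product semigroup is therefore $(1-2s)/\ln(1/s-1)$ for every $n$,
where $s$ is the least eigenvalue of $\sigma$.
For this family of semigroups, this answers a question of Dong, Gao, Ou, Yao and Zhou (arXiv:2606.17729), who had reached
$0.96$ times that value.
\end{abstract}
\maketitle

The subject of this Note is an inequality between the Schatten $q$-norm $\|X\|_q=(\trace|X|^q)^{1/q}$ of a positive
matrix on a finite-dimensional space $\cH_1\otimes\cH_2$ and the $q$-norms of its blocks.
Let $\sigma$ be a faithful (i.e.\ invertible) state on $\cH_1$, with $\dim\cH_1\ge2$. Denote its eigenvalues by $\sigma_i$ and the
least of them by $s$, so that $0<s\le1/2$. A matrix $F$ on $\cH_1\otimes\cH_2$ is written as
$F=\sum_{i,j}|i\rangle\langle j|\otimes F_{ij}$ in an eigenbasis of $\sigma$.
For $0<\mu\le1/2$, put
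$$
\gamma_q(\mu):=\frac{\sinh((q-1)U)}{\sinh U},\qquad U=\frac1q\ln\frac{1-\mu}{\mu},
$$
with the limiting value $\gamma_q(1/2)=q-1$. The inequality reads as follows.

\begin{theorem}
Let $1<q<2$ and $\gamma=\gamma_q(s)$. For every $F\ge0$ on $\cH_1\otimes\cH_2$,
\be\label{eq:main}
(1-\gamma)\Big(\sum_i\sigma_i\|F_{ii}\|_q\Big)^2+\gamma\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\|F_{ij}\|_q^2
\le\big\|(\sigma^{1/2q}\otimes\id)F(\sigma^{1/2q}\otimes\id)\big\|_q^2 .
\ee
\end{theorem}
The two sides agree for $F=\id\otimes B$ with $B\ge0$. They also agree for
$F=(s^{-2/q}\Pi+(1-s)^{-2/q}(\id-\Pi))\otimes B$, where $\Pi=|i\rangle\langle i|$ and $\sigma_i=s$.

This Theorem supplies the induction step for the hypercontractivity of the generalised depolarising channels
$$
\Delta_{\sigma,\lambda}(F):=\lambda F+(1-\lambda)\trace[\sigma F]\,\id,\qquad 0\le\lambda\le1,
$$
written here in the Heisenberg picture. The space $L_q(\sigma)$ carries the norm
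$\|F\|_{q,\sigma}:=\|\sigma^{1/2q}F\sigma^{1/2q}\|_q$, and $L_2(\sigma)$ has the inner product
$\langle F,G\rangle_\sigma:=\trace[F^*\sigma^{1/2}G\sigma^{1/2}]$ \cite{bdr}.
Below, $\sigma^{(1)},\ldots,\sigma^{(n)}$ are faithful states on spaces of arbitrary finite dimensions (at least 2),
$s_1,\ldots,s_n$ are their least eigenvalues, and $\Sigma$ is their tensor product.

\begin{theorem}
Let $1<q<2$ and $1/q+1/q'=1$.

(a) Let $\tau$ be a faithful state on $\cH_2$, and let $\Phi$ be a completely positive contraction from $L_q(\tau)$ to $L_2(\tau)$.
If $\lambda^2\le\gamma_q(s)$, then $\Delta_{\sigma,\lambda}\otimes\Phi$ is a contraction from $L_q(\sigma\otimes\tau)$ to
$L_2(\sigma\otimes\tau)$.

(b) The channel $\bigotimes_{\nu=1}^n\Delta_{\sigma^{(\nu)},\lambda_\nu}$ is a contraction from $L_q(\Sigma)$ to $L_2(\Sigma)$,
or equivalently from $L_2(\Sigma)$ to $L_{q'}(\Sigma)$, if and only if $\lambda_\nu^2\le\gamma_q(s_\nu)$ for every $\nu$.
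\end{theorem}

The limit $q\to2$ gives a logarithmic Sobolev inequality for the relative entropy
$D(\rho\|\Sigma)=\trace[\rho(\ln\rho-\ln\Sigma)]$. Let $C(s):=\ln(1/s-1)/(1-2s)$, with $C(1/2)=2$, and let $\trace_\nu$ be the partial trace over the $\nu$-th factor.

\begin{theorem}
Every state $\rho$ on the $n$-fold product space obeys
\be\label{eq:lsi}
D(\rho\|\Sigma)\le\sum_{\nu=1}^n C(s_\nu)\Big(1-\big\|\trace_\nu\big[\sqrt{\sigma^{(\nu)}}\sqrt\rho\,\big]\big\|_2^2\Big),
\ee
and none of the constants $C(s_\nu)$ can be lowered.
\end{theorem}
The $\nu$-th bracket in (\ref{eq:lsi}) is the Dirichlet form $\langle F,\cL_\nu F\rangle_\Sigma$ at
$F=\Sigma^{-1/4}\sqrt\rho\,\Sigma^{-1/4}$, where $\cL_\nu$ is the generator $F\mapsto F-\trace[\sigma^{(\nu)}F]\id$ acting on
the $\nu$-th factor. Hence the logarithmic Sobolev constant of $\cL=\sum_\nu\cL_\nu$, the largest $\alpha_2$ for which
$\alpha_2D(\rho\|\Sigma)\le\langle F,\cL F\rangle_\Sigma$ always holds, equals $\min_\nu1/C(s_\nu)$.
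Any other generator on the $\nu$-th factor that is self-adjoint on $L_2(\sigma^{(\nu)})$, annihilates $\id$ and has spectral gap $g_\nu$
dominates $g_\nu\cL_\nu$. Every product of such semigroups thus has $\alpha_2\ge\min_\nu g_\nu/C(s_\nu)$.
This is the classical bound of Diaconis and Saloff-Coste \cite{dsc}, and it sharpens the quantum bounds of \cite{tpk}.

For functions on a finite probability space, the threshold $\gamma_q(s)$ is due to Oleszkiewicz \cite{ole} and Wolff \cite{wolff},
and it tensorises by Minkowski's inequality. For qubits with $\sigma=\id/2$, tensorisation was proven by Montanaro and Osborne \cite{mo}
and King \cite{king14}. Beigi, Datta and Rouz\'e \cite{bdr} found the single-site constant $1/C(s)$ in every dimension, and showed that it
tensorises for qubits. These proofs use King's norm compression inequality for $2\times2$ block matrices \cite{king03},
which fails in general for finer partitions \cite{aud06}.
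Dong, Gao, Ou, Yao and Zhou \cite{dong} recently determined the threshold for tensor powers of qubit channels at all $q'$, proved tensorisation in
higher dimensions for integer $q'$, and deduced $\alpha_2\ge2/(3\ln2\;C(s))\approx0.96/C(s)$ for tensor powers.
They left the optimal parameters in dimension three and higher as an open problem.
Theorems 2 and 3 determine $\alpha_2$ and the thresholds to and from $L_2$ for all generalised depolarising channels.
The same question is posed in \cite{dong} for a larger class of semigroups, which I do not settle.

The method resembles Audenaert's proof of the subadditivity of $q$-entropies \cite{aud07}. There, the optimal dual variables for the
norms of the two reductions are assembled into one test matrix for the whole state, and the rest is convexity and majorisation for vectors.
I assemble the optimal dual variables of the diagonal blocks into one matrix. The resulting test matrix does not see
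the off-diagonal blocks, so the new task is to bound the duality gap from below.
To do so I borrow the passage to singular bases from \cite{king03}, and the function $h$ below from the theory of self-concordant
barriers \cite{nesterov}. A concavity argument that splits shifted determinants into blocks, similar to the one in Corollary 1, appears in \cite{song}.

\bigskip

I turn to the proofs. Until the proof of Theorem 3, $q\in(1,2)$ is fixed; write $k:=q-1$ and $\gamma(\mu):=\gamma_q(\mu)$.
Besides standard facts of matrix analysis \cite{bhatia}, Theorem 1 needs only the two-point inequality of \cite{ole}:
if a real random variable $f$ takes one value with probability $\mu\le1/2$ and another with probability $1-\mu$, then
\be\label{eq:two}
(\mathbb{E}f)^2+\gamma(\mu)\mathop{\rm Var}f\le(\mathbb{E}|f|^q)^{2/q},
\ee
and $\gamma(\mu)$ is the largest constant with this property.

Define
$$
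h(w):=w-\ln(1+w)\quad(w>-1),\qquad \beta(a,z):=(a+z)^q-a^q-qa^kz\quad(a,z\ge0).
$$
The function $\beta$ is homogeneous of degree $q$. Taylor's formula
$\beta(a,z)=qkz^2\int_0^1(1-\xi)(a+\xi z)^{q-2}d\xi$ shows that $\beta(a,z)$ is non-increasing in $a$, and that $\beta(a,z)/z^2$
is non-increasing in $z$. For non-negative vectors $a$ and $z$ one also has
\be\label{eq:jensen}
\sum_l\beta(a_l,z_l)\ge\beta(\|a\|_q,\|z\|_q).
\ee
Indeed, the derivative of $y\mapsto\beta(1,y^{1/q})$ is $(1+r)^k-r^k$ with $r=y^{-1/q}$, and this increases with $y$.
So $\beta(x^{1/q},y^{1/q})$ is convex and homogeneous of degree one in $(x,y)$, hence subadditive.

Let $dm(t)$ be the multiple of $t^k\,dt$ on $(0,\infty)$ for which $\int h(1/t)\,dm(t)=1$.
By scaling, $\int h(x/t)\,dm(t)=x^q$ for $x\ge0$, and by differentiation $\int(t^{-1}-(t+x)^{-1})\,dm(t)=qx^k$.
For matrices $X,P\ge0$ these two formulas give
\be\label{eq:gap}
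\Gamma(X,P):=\trace X^q-\trace P^q-q\trace[P^k(X-P)]=\int\trace h\big((t+P)^{-1/2}(X-P)(t+P)^{-1/2}\big)\,dm(t),
\ee
since the last integrand equals $\trace[(t+P)^{-1}(X-P)]-\ln\det(t+X)+\ln\det(t+P)$.
The scalar case of (\ref{eq:gap}) is $\int h(z/(t+a))\,dm(t)=\beta(a,z)$.
The quantity $\Gamma(X,P)$ is the gap left by the test matrix $P^k$ in the dual representation of $\trace X^q$.
The first Lemma treats a single block, and its Corollary treats the whole gap.

\begin{lemma}
Let $A,B\ge0$, let $Z$ be any square matrix of the same size, and let $0<\eta<1$. Then
$$
\int\trace h\big(|(t+A)^{-1/2}Z(t+B)^{-1/2}|\big)\,dm(t)\ge
\beta\big(\eta\|A\|_q+(1-\eta)\|B\|_q,\;2\sqrt{\eta(1-\eta)}\,\|Z\|_q\big).
$$
\end{lemma}
\textit{Proof.}
Take a singular value decomposition $Z=\sum_lz_l|u_l\rangle\langle v_l|$, and put $a_l=\langle u_l|A|u_l\rangle$ and
$b_l=\langle v_l|B|v_l\rangle$. Fix $t$ and let $Y=(t+A)^{-1/2}Z(t+B)^{-1/2}$. The unit vectors
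$\tilde u_l=(t+A)^{1/2}u_l/\sqrt{t+a_l}$ and $\tilde v_l=(t+B)^{1/2}v_l/\sqrt{t+b_l}$ satisfy
$$
\langle\tilde u_l|Y|\tilde v_{l'}\rangle=\delta_{ll'}\,y_l,\qquad y_l:=\frac{z_l}{\sqrt{(t+a_l)(t+b_l)}}.
$$
A product of $r$ of the $y_l$, with distinct indices, is therefore a matrix element of $\wedge^rY$ between two wedge products of unit vectors.
These have norm at most 1 by Hadamard's inequality, so the product is at most that of the $r$ largest singular values of $Y$.
Thus the singular values of $Y$ weakly log-majorise $y$, and hence weakly majorise it. As $h$ is convex and increasing on $[0,\infty)$,
we get $\trace h(|Y|)\ge\sum_lh(y_l)$.

Put $e_l=\eta a_l+(1-\eta)b_l$ and $\kappa=2\sqrt{\eta(1-\eta)}$. The arithmetic-geometric mean inequality gives $y_l\ge\kappa z_l/(t+e_l)$.
The integral is then at least $\sum_l\beta(e_l,\kappa z_l)$, which by (\ref{eq:jensen}) is at least $\beta(\|e\|_q,\kappa\|Z\|_q)$.
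Finally, $\|e\|_q\le\eta\|A\|_q+(1-\eta)\|B\|_q$, because the diagonal of a positive matrix is majorised by its spectrum.
\qed

\begin{corollary}
Let $X\ge0$ on $\cH_1\otimes\cH_2$, let $P=\sum_i|i\rangle\langle i|\otimes P_i\ge0$, and put $W=X-P$.
Let $(p_{ij})$ be a probability distribution with $p_{ij}>0$ whenever $W_{ij}\ne0$, and let $0<\eta_{ij}<1$. Then
$$
\Gamma(X,P)\ge\sum_{p_{ij}>0}p_{ij}\,\beta\Big(\eta_{ij}\|P_i\|_q+(1-\eta_{ij})\|P_j\|_q,\;
2\sqrt{\eta_{ij}(1-\eta_{ij})/p_{ij}}\;\|W_{ij}\|_q\Big).
$$
\end{corollary}
\textit{Proof.}
Fix $t$ and let $Y=(t+P)^{-1/2}W(t+P)^{-1/2}$. This matrix is Hermitian with $Y>-\id$, and its blocks are
$Y_{ij}=(t+P_i)^{-1/2}W_{ij}(t+P_j)^{-1/2}$. Since $h(w)\ge h(|w|)$ for $w>-1$, we have
$\trace h(Y)\ge\trace\phi(Y^*Y)$, where $\phi(y):=h(\sqrt y)$.
Now $\phi(0)=0$, and $\phi'(y)=1/(2+2\sqrt y)$ is decreasing. So $\trace\phi$ is concave on positive matrices, and
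$\trace\phi(T^*T)=\trace\phi(TT^*)$ for every rectangular matrix $T$.

Let $Y_i$ be the $i$-th block row of $Y$ and let $p_i=\sum_jp_{ij}$. Then $Y^*Y=\sum_iY_i^*Y_i$ and $Y_iY_i^*=\sum_jY_{ij}Y_{ij}^*$.
Using concavity twice, and omitting terms of weight zero,
$$
\trace\phi(Y^*Y)\ge\sum_ip_i\trace\phi\Big(\frac{Y_iY_i^*}{p_i}\Big)\ge\sum_{i,j}p_{ij}\trace\phi\Big(\frac{Y_{ij}Y_{ij}^*}{p_{ij}}\Big)
=\sum_{i,j}p_{ij}\trace h\Big(\frac{|Y_{ij}|}{\sqrt{p_{ij}}}\Big).
$$
Insert this in (\ref{eq:gap}) and apply Lemma 1 to each term.
\qed

A block $(i,j)$ with $\sigma_i\ne\sigma_j$ will turn out to act like a two-point variable whose second moment is reduced by a factor $c<1$,
but whose rarer value has a probability $\mu$ larger than $s$. The next Lemma says that the second effect pays for the first.

\begin{lemma}
Let $0<s\le1/2$ and $v\ge0$ satisfy $s(1+e^{2qv})\le1$, and put $\mu=se^{qv}$. Then $\mu\le1/2$, and there is an $x\in[0,v/2]$ such that
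$c:=(\cosh x)^{-q}(\cosh(v-x))^{q-2}$ obeys
\be\label{eq:pay}
\gamma(\mu)\,c\,(1-\mu)\ge\gamma(s)(1-c\mu).
\ee
\end{lemma}
\textit{Proof.}
The case $v=0$ is trivial, so let $v>0$. The hypothesis gives
\be\label{eq:mu}
\mu\le\frac1{2\cosh qv}\le\frac1{1+\cosh v}\le\frac12 .
\ee
Put $R=\cosh v/\cosh kv$. I will show that $\gamma(\mu)/\gamma(s)\ge R$ and that $1/c\le R^{1-\mu}$.
Since $R^{1-\mu}\le(1-\mu)R+\mu$, these two bounds imply (\ref{eq:pay}).
Both rest on the inequality $\sinh kw\le k\sinh w$ for $w\ge0$.

The even function $\Psi(w)=\ln(\sinh w/\sinh kw)$ has $\Psi''(w)=k^2/\sinh^2kw-1/\sinh^2w\ge0$, so it is convex, and increasing on $[0,\infty)$.
Let $U=q^{-1}\ln((1-s)/s)$ and $U'=q^{-1}\ln((1-\mu)/\mu)$. Then $0\le U'\le U-v$, and $U\ge2v$ by hypothesis. Therefore
$$
\ln\frac{\gamma(\mu)}{\gamma(s)}=\Psi(U)-\Psi(U')\ge\Psi(U)-\Psi(U-v)\ge\Psi(2v)-\Psi(v)=\ln R .
$$

For the second bound, let $x(w)\in[0,w/2]$ be the unique solution of $(1+k)\tanh x=(1-k)\tanh(w-x)$. It depends smoothly on $w\ge0$. Put
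$$
L(w):=(1+k)\ln\cosh x(w)+(1-k)\ln\cosh(w-x(w)).
$$
The choice $x=x(v)$ gives $\ln(1/c)=L(v)$. We have $L(0)=0$ and $L'=(1-k)\tanh(w-x)=(1+k)\tanh x$.
By the addition formula, $\tanh w=2L'/(1-k^2+L'^2)$. Write $S=\sinh w$, $K=\cosh w$ and $J=\sqrt{1+k^2S^2}$.
Solving the quadratic equation for $L'<1$ gives
$$
L'=\frac{K-J}{S}=\frac{(1-k^2)S}{K+J}.
$$
On the other hand, $\ln R=\int_0^vr(w)\,dw$ with $r(w):=\tanh w-k\tanh kw>0$.
Using $\tanh kw\le kS/J$, the identity $(K+J)(J-k^2K)=(1-k^2)(KJ+1)$, and $J\le K$, we find
$$
r\ge\frac{S(J-k^2K)}{KJ}=L'\Big(1+\frac1{KJ}\Big)\ge L'\Big(1+\frac1{K^2}\Big).
$$
Consequently
\be\label{eq:L}
L(v)\le\ln R-\int_0^v\frac{r(w)\,dw}{1+\cosh^2w}.
\ee
In the variable $\zeta=\ln\cosh w$, the probability measure $r(w)\,dw/\ln R$ on $[0,v]$ has a density proportional to
$1-k\tanh kw/\tanh w$. This density is non-increasing, because the logarithmic derivative of $\tanh kw/\tanh w$ is
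$2k/\sinh2kw-2/\sinh2w\ge0$. So the mean of $\zeta$ is at most $\frac12\ln\cosh v$.
The function $1/(1+e^{2\zeta})$ is convex and decreasing for $\zeta\ge0$. By Jensen's inequality and (\ref{eq:mu}), the integral in (\ref{eq:L}) is at least
$\ln R/(1+\cosh v)\ge\mu\ln R$. Hence $L(v)\le(1-\mu)\ln R$.
\qed

\textit{Proof of Theorem 1.}
By continuity we may take $F>0$. Let $X=(\sigma^{1/2q}\otimes\id)F(\sigma^{1/2q}\otimes\id)$, so that $X_{ij}=(\sigma_i\sigma_j)^{1/2q}F_{ij}$. Put
$$
\alpha:=\sum_i\sigma_i\|F_{ii}\|_q,\qquad N:=\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\|F_{ij}\|_q^2 .
$$
Scale $F$ so that $(1-\gamma)\alpha^2+\gamma N=1$. We must show that $\trace X^q\ge1$.
Note that $0<\gamma\le k$. Note also that $N\ge\alpha^2$ by the Cauchy--Schwarz inequality, so $0<\alpha\le1$.
Comparing the two sides at $a=0$ and at $a=\alpha$ shows that the equation
\be\label{eq:a}
a^k=(1-\gamma)\alpha+\gamma a
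\ee
has a solution $a\in(0,\alpha]$.

Now choose the blocks of the test matrix as $P_i:=a\,\sigma_i^{1/q}F_{ii}/\|F_{ii}\|_q$.
Up to a factor, $P_i^k$ is the optimal dual variable for $\|X_{ii}\|_q$.
We have $\|P_i\|_q=a\sigma_i^{1/q}$, $\trace P^q=a^q$ and $\trace[P^kX]=a^k\alpha$.
It therefore suffices to prove
\be\label{eq:goal}
\Gamma(X,P)\ge\Theta:=1-a^q-qa^k(\alpha-a).
\ee
Let $G_{ij}:=F_{ij}-\delta_{ij}\,aF_{ii}/\|F_{ii}\|_q$, so that $W=X-P$ has blocks $(\sigma_i\sigma_j)^{1/2q}G_{ij}$. Define $\omega\ge0$ by
$$
\omega^2:=\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\|G_{ij}\|_q^2=N-2a\alpha+a^2 .
$$
Apply Corollary 1 with $p_{ij}=\sqrt{\sigma_i\sigma_j}\,\|G_{ij}\|_q^2/\omega^2$, or with any distribution if $\omega=0$.
I will choose the $\eta_{ij}$ so that each of the values of $\beta$ being averaged is at least $\Theta$.

Fix $(i,j)$ with $p_{ij}>0$. By symmetry, assume $\sigma_i\le\sigma_j$.
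Put $\bar\sigma=\sqrt{\sigma_i\sigma_j}$, and define $v\ge0$ by $e^{2qv}=\sigma_j/\sigma_i$.
Then $s(1+e^{2qv})\le1$: for $i\ne j$ the left side is at most $\sigma_i+\sigma_j$, and for $i=j$ it is $2s$.
Take $\mu$, $x$ and $c$ from Lemma 2. Let $\eta_{ij}=e^x/(2\cosh x)$, and let $M=\cosh(v-x)/\cosh x\ge1$.
The value of $\beta$ in the $(i,j)$ term of the Corollary is
$$
\beta\Big(\bar\sigma^{1/q}Ma,\;\frac{\bar\sigma^{1/q-1/2}\,\omega}{\cosh x}\Big)
=\mu_0\,\beta\big(a,\omega\sqrt{c/\mu_0}\big),\qquad\mu_0:=\bar\sigma M^q .
$$
Here $\mu_0\ge\sigma_ie^{qv}\ge\mu$. As $\beta(a,z)/z^2$ is non-increasing in $z$, this value is at least $\mu\beta(a,b)$ with $b:=\omega\sqrt{c/\mu}$.

It remains to show that $\mu\beta(a,b)\ge\Theta$. For $y\ge a$, let
$$
Q(y):=y^2+\gamma\big(\omega^2-(y-a)^2\big),\qquad E(y):=\tfrac12Q'(y)=(1-\gamma)y+\gamma a .
$$
On this range $E\ge a$ and $Q\ge a^2$. A direct computation gives
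$$
(Q^{q/2})''=q\,Q^{q/2-2}\big(kE^2-\gamma a^2+\gamma(1-\gamma)\omega^2\big),
$$
which is non-negative because $\gamma\le k$. Moreover $Q(\alpha)=1$, and $E(\alpha)=a^k$ by (\ref{eq:a}).
The convex function $Q^{q/2}$ thus lies above its tangent at $\alpha$:
\be\label{eq:tangent}
Q(y)^{q/2}\ge1+qa^k(y-\alpha),\qquad y\ge a .
\ee
Let $f$ equal $a+b$ with probability $\mu$, and $a$ otherwise. Its mean is $y=a+\mu b$, and its variance is $c(1-\mu)\omega^2$.
At this $y$ we have $Q(y)=y^2+\gamma(1-c\mu)\omega^2$. By (\ref{eq:two}), (\ref{eq:pay}) and (\ref{eq:tangent}), in that order,
$$
a^q+qa^k(y-a)+\mu\beta(a,b)=\mathbb{E}f^q\ge\big(y^2+\gamma(\mu)c(1-\mu)\omega^2\big)^{q/2}\ge Q(y)^{q/2}\ge1+qa^k(y-\alpha).
$$
The terms in $y$ cancel, leaving $\mu\beta(a,b)\ge\Theta$. This proves (\ref{eq:goal}).
\qed

\bigskip

\textit{Proof of Theorem 2.}
(a) The norm of a completely positive map between Schatten spaces is attained on a positive matrix \cite{watrous,aud09}.
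The weights can be absorbed into the map without affecting complete positivity, so we may assume $F\ge0$.

The map ${\cal E}:H\mapsto\id\otimes\sum_i\sigma_iH_{ii}$ is an orthogonal projection on $L_2(\sigma\otimes\tau)$, and
$\Delta_{\sigma,\lambda}\otimes{\rm id}$ equals ${\cal E}+\lambda({\rm id}-{\cal E})$. Hence
$\|(\Delta_{\sigma,\lambda}\otimes\Phi)(F)\|_{2,\sigma\otimes\tau}$ is non-decreasing in $\lambda$, and we may take $\lambda^2=\gamma=\gamma_q(s)$.
The square of this norm is then
$$
(1-\gamma)\Big\|\Phi\Big(\sum_i\sigma_iF_{ii}\Big)\Big\|_{2,\tau}^2+\gamma\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\|\Phi(F_{ij})\|_{2,\tau}^2
\le(1-\gamma)\Big(\sum_i\sigma_i\|F_{ii}\|_{q,\tau}\Big)^2+\gamma\sum_{i,j}\sqrt{\sigma_i\sigma_j}\,\|F_{ij}\|_{q,\tau}^2 ,
$$
by the hypothesis on $\Phi$ and the triangle inequality.
Theorem 1, applied to $(\id\otimes\tau^{1/2q})F(\id\otimes\tau^{1/2q})$, bounds the right side by $\|F\|_{q,\sigma\otimes\tau}^2$.

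(b) Sufficiency follows from (a) by induction on $n$, starting from a one-dimensional $\cH_2$.
For necessity, restrict the channel to real linear combinations of $\id$ and a rank-one eigenprojection of $\sigma^{(\nu)}$ with eigenvalue $s_\nu$, acting on the $\nu$-th factor.
Contractivity then becomes (\ref{eq:two}) with $\mu=s_\nu$ and with $\lambda_\nu^2$ as the constant, which forces $\lambda_\nu^2\le\gamma_q(s_\nu)$.
The two forms of contractivity are equivalent because the channel is self-adjoint for $\langle\cdot,\cdot\rangle_\Sigma$, and $L_q(\Sigma)$ and $L_{q'}(\Sigma)$ are
dual under this pairing.
\qed

\textit{Proof of Theorem 3.}
By continuity, take $\rho>0$. Let $F=\Sigma^{-1/4}\sqrt\rho\,\Sigma^{-1/4}$, so that $\|F\|_{2,\Sigma}=1$.
The $\cL_\nu$ are commuting orthogonal projections on $L_2(\Sigma)$, and
$$
\langle F,\cL_\nu F\rangle_\Sigma=1-\big\|\trace_\nu\big[\sqrt{\sigma^{(\nu)}}\sqrt\rho\,\big]\big\|_2^2 .
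$$
With $\lambda_\nu^2=\gamma_q(s_\nu)$, Theorem 2 states that for $1<q<2$
$$
\Big\langle F,\prod_\nu\big({\rm id}-(1-\gamma_q(s_\nu))\cL_\nu\big)F\Big\rangle_\Sigma\le\|F\|_{q,\Sigma}^2 .
$$
Both sides are smooth in $q$ and equal 1 at $q=2$. At that point the derivative of the left side is therefore at least that of the right side.
Since $d\gamma_q(s)/dq=C(s)/2$ at $q=2$, the former is $\frac12\sum_\nu C(s_\nu)\langle F,\cL_\nu F\rangle_\Sigma$.
For the latter, put $Y=\Sigma^{1/2q}F\Sigma^{1/2q}$. At $q=2$ we have $Y=\sqrt\rho$ and $dY/dq=-(Y\ln\Sigma+\ln\Sigma\,Y)/8$, so
$$
\frac{d}{dq}(\trace Y^q)^{2/q}=\trace[Y^2\ln Y]+2\trace\Big[Y\frac{dY}{dq}\Big]=\frac12D(\rho\|\Sigma).
$$
This proves (\ref{eq:lsi}). If $\rho$ differs from $\Sigma$ only in its $\nu$-th tensor factor, all the other terms in (\ref{eq:lsi}) vanish.
What is left is the single-site inequality, whose optimal constant is $C(s_\nu)$ \cite[Theorem 25]{bdr}.
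\qed

\end{document}
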